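\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand\P{{\mathbb{P}}}
\newcommand\E{{\mathbb{E}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Packing loose Hamilton cycles with Poisson clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{loose Hamilton cycle} in a $k$-uniform hypergraph is a spanning cyclic chain of edges in which neighboring edges have one vertex in common. Ferber, Luh, Montealegre and Nguyen proved that if $k\ge3$, $(k-1)\mid n$ and $p\ge \log^{2k+2}n/n^{k-1}$, then with high probability almost all edges of the random hypergraph $H^k_{n,p}$ can be covered by edge-disjoint loose Hamilton cycles.

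We give a short, self-contained proof of their theorem, which works as soon as $p\gg\log^{k+1}n/n^{k-1}$. Each $k$-tuple carries a Poisson clock that runs only while the tuple can be used, and a single exponential moment shows that no clock runs for too long.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge 3$. In the random hypergraph $H^k_{n,p}$, each $k$-element subset (or \emph{$k$-tuple}) of $[n]=\{1,\dots,n\}$ is an edge with probability $p$, independently of the others. Given distinct vertices $x_0,\dots,x_w$ with $(k-1)\mid w$, the edges
\[
\{x_{i(k-1)},x_{i(k-1)+1},\dots,x_{(i+1)(k-1)}\},\qquad 0\le i<w/(k-1),
\]
form a \emph{loose path} from $x_0$ to $x_w$. If instead $x_w=x_0$ and $x_1,\dots,x_w$ is an ordering of all the vertices, they form a \emph{loose Hamilton cycle}. Such a cycle on $[n]$ has $n/(k-1)$ edges, so we assume throughout that $(k-1)\mid n$. This note concerns the following question.

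\begin{problem}
For which $p$ can one whp\footnote{With high probability, that is, with probability tending to $1$. Asymptotic notation refers to $n\to\infty$ with $k$ fixed.} cover all but a vanishing fraction of the edges of $H^k_{n,p}$ by edge-disjoint loose Hamilton cycles?
\end{problem}

The corresponding question for graphs is well understood; see \cite{KKO,KS}. In hypergraphs, a single loose Hamilton cycle exists whp once $p\gg\log n/n^{k-1}$. This was shown by Frieze \cite{F}, Dudek and Frieze \cite{DF}, and Dudek, Frieze, Loh and Speiss \cite{DFLS}, building on the theorem of Johansson, Kahn and Vu \cite{JKV} on perfect matchings. For a recent hitting time version, see Le\'on and Liu \cite{LL}. Frieze and Krivelevich \cite{FK} obtained packings at densities of order $\mathrm{polylog}(n)/n$. Ferber and Vu \cite{FV} introduced ``online sprinkling'' to pack perfect matchings within a polylogarithmic factor of the threshold. Ferber, Luh, Montealegre and Nguyen \cite{FLMN} then adapted that method to loose Hamilton cycles, for all $p\ge \log^{2k+2}n/n^{k-1}$.

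We give a simpler proof of the theorem of \cite{FLMN}, with a smaller power of the logarithm.

\begin{theorem}\label{main}
Let $k\ge3$, $(k-1)\mid n$, and $pn^{k-1}/\log^{k+1}n\to\infty$. Then whp $H^k_{n,p}$ contains
\[
(1+o(1))\frac{\binom nk p}{n/(k-1)}
\]
edge-disjoint loose Hamilton cycles.
\end{theorem}

\begin{remark}
Whp $H^k_{n,p}$ has $(1+o(1))\binom nkp$ edges, so no packing is asymptotically larger.
\end{remark}

The overall plan comes from \cite{FV,FLMN}. The cycles are built in independent rounds, each of which grows a long path greedily and then closes it, and large values of $p$ are handled by splitting the hypergraph. We change the way both halves of a round are carried out.

First, we expose edges with Poisson clocks that can be paused. Ferber and Samotij \cite{FS} used paused clocks to pack trees in random graphs. Ours keep working after they ring, which makes the rounds exactly independent and symmetric; this is an instance of the soft local times of Popov and Teixeira \cite{PT}. The random hypergraph is now defined by the clocks themselves, so the coupling lemma of \cite{FLMN} is not needed. A greedy step cannot fail, so the sprinkling probabilities, cutoffs and failure estimates for these steps disappear too. The estimate of the expected weight of a tuple and the concentration argument are replaced by one identity, \eqref{mgf} below.

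Second, we close the path by a short count and the spread theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}. This replaces the auxiliary hypergraph of \cite{FLMN} and the appeal to \cite{DF}. The spread theorem is our only outside input, and its known proof is brief enough to include.

Our argument does not reach the threshold. It spends one factor of $\log n$ on closing a path, one on a union bound, and $k-1$ more because the path must miss only $o(n/\log n)$ vertices. We also do not address the conjecture in \cite{FLMN} on cycles whose neighboring edges share two or more vertices.

\section{Proof of Theorem \ref{main}}

\subsection{Outline}
Write $M=\binom nk$ and $m=n/(k-1)$, and let $\nu(H)$ be the largest number of edge-disjoint loose Hamilton cycles in $H$. We first show that
\begin{equation}\label{goal}
\E\,\nu(H^k_{n,p_0})\ge(1-o(1))Mp_0/m
\end{equation}
for one convenient density $p_0=o(p)$. The passage from \eqref{goal} to Theorem \ref{main} takes a few lines at the end of Section \ref{properties}.

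The algorithm of Section \ref{algorithm} builds cycles out of tuples whose clocks ring. A round wastes very few rings, so by symmetry it runs each clock for an expected time of about $m/M$. We can therefore afford almost $Mp_0/m$ rounds before any clock has run for time $p_0$. Until then, every ring is an edge of a random hypergraph of density at most $p_0$.

\subsection{The algorithm}\label{algorithm}

Let $\omega\le\log n$ tend to infinity, and let $w=(1+o(1))n/(\omega^2\log n)$ be a multiple of $k-1$. Put
\[
r=\frac{\omega\log n}{w^{k-1}},\qquad p_0=\omega r\log n=(1+o(1))\frac{\omega^{2k}\log^{k+1}n}{n^{k-1}}.
\]
By the hypothesis on $p$, we may take $\omega$ to grow so slowly that $p_0=o(p)$. Note that
\begin{equation}\label{parameters}
r\binom{w}{k-1}\to\infty\qquad\text{and}\qquad rw^k=o(m).
\end{equation}

Give every $k$-tuple an independent Poisson process of rate $1$ on $[0,\infty)$, called its \emph{clock}. A clock can be paused and resumed, and it \emph{rings} whenever its own total running time reaches a point of its process. Clocks are paused unless we say otherwise.

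Fix $0<\varepsilon<1$. We perform $N=\lfloor(1-\varepsilon)Mp_0/m\rfloor$ rounds, each with $K+1$ steps, where $K=(n-w)/(k-1)$. The clocks are never reset. A round starts from a uniformly random vertex $v_0$, with all other vertices \emph{uncovered}.

\medskip
{\bf Generating the path.}

{\bf Step $j$ ($1\le j\le K$).} Let $A_j$ be the family of tuples that consist of $v_{j-1}$ and $k-1$ uncovered vertices. Run the clocks of $A_j$ simultaneously until one of them rings. Call this tuple $e_j$, mark its vertices as covered, and choose $v_j\in e_j\setminus\{v_{j-1}\}$ uniformly at random.

\medskip
{\bf Closing the path.}

{\bf Step $K+1$.} Choose $u\in e_1\setminus\{v_0,v_1\}$ uniformly at random. The edges $e_1,\dots,e_K$ form a loose path from $u$ to $v_K$, which leaves a set $U$ of $w-1$ vertices uncovered. Let $A_{K+1}$ be the family of all $k$-subsets of $U\cup\{u,v_K\}$, and run its clocks for time $r$. If the tuples that ring in this step contain a loose path from $u$ to $v_K$ with vertex set $U\cup\{u,v_K\}$, the round \emph{succeeds}. It then outputs the union of the two paths, which is a loose Hamilton cycle.

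\subsection{Properties of the algorithm}\label{properties}

The Poisson process has no memory. Thus after each step the unused parts of the clocks are again independent Poisson processes of rate $1$, independent of everything observed so far. In particular, the rounds are independent and identically distributed.

To see that a round usually succeeds, we use the spread theorem \cite[Theorem 1.6 and Remark 2.2]{FKNP} in the following form; a proof is given in Section \ref{spreadproof}. Here $X_q$ denotes a random subset of $X$ containing each element independently with probability $q$.

\begin{theorem}\label{spread}
Let $F$ be a random subset of a finite set $X$ such that $|F|\le\ell$ always and $\P(S\subseteq F)\le\kappa^{-|S|}$ for all $S\subseteq X$. If $\ell\to\infty$ and $q\kappa/\log\ell\to\infty$, then whp $X_q$ contains some possible value of $F$.
\end{theorem}

\begin{lemma}\label{success}
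Each round succeeds with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Condition on $u$, $v_K$ and $U$. The tuples that ring in Step $K+1$ are distributed as $X_q$, where $X=A_{K+1}$ and $q=1-\exp(-r)=(1+o(1))r$. Let $F$ be the loose path defined by the sequence $u,x_1,\dots,x_{w-1},v_K$, where $x_1,\dots,x_{w-1}$ is a uniformly random ordering of $U$.

Suppose that $S\subseteq F$ and $|S|=s$. Then for one of the $(k!)^s$ ways of ordering the vertices inside each edge of $S$, a prescribed set of $t=s(k-1)$ ordered pairs appear as consecutive terms of the sequence. Gluing these pairs together shows that at most $(w-1-t)!$ of the $(w-1)!$ orderings of $U$ do this, or at most one if $t=w$. In either case the proportion is at most
\[
(t+1)\frac{(w-t)!}{w!}\le 2^t(w!)^{-t/w}\le(6/w)^t.
\]
Hence $\P(S\subseteq F)\le\kappa^{-s}$ with $\kappa=(w/6)^{k-1}/k!$. Since $q\kappa=\Theta(\omega\log n)$, Theorem \ref{spread} applies with $\ell=w$.
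\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{time}
Whp no clock runs for more than $p_0$ units of time in total.
\end{lemma}

\begin{proof}
Fix a tuple $e$ and consider one round. Let $\tau_j$ be the duration of Step $j$, and let $Y$ be the time for which the clock of $e$ runs in this round. We make three observations.
\begin{itemize}
\item The families $A_1,\dots,A_{K+1}$ are disjoint. Indeed, for $j\le K$ every member of $A_j$ contains $v_{j-1}$, and no member of a later family does.
\item The size $a_j=|A_j|$ is not random, and the distribution of $A_j$ is invariant under permutations of $[n]$. Hence $\P(e\in A_j)=a_j/M$.
\item For $j\le K$, the time $\tau_j$ is exponential with rate $a_j\ge\binom w{k-1}$ and is independent of $A_j$. Also $\tau_{K+1}=r$ and $a_{K+1}=\binom{w+1}{k}\le w^k$.
\end{itemize}
Together they give
\begin{equation}\label{mgf}
\E\exp(Y/r)=1+\sum_{j=1}^{K+1}\frac{a_j}{M}\big(\E\exp(\tau_j/r)-1\big).
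\end{equation}
By \eqref{parameters}, each of the first $K\le m$ terms of the sum equals
\[
\frac{a_j}{M(ra_j-1)}=\frac{1+o(1)}{rM},
\]
uniformly in $j$, and the last term is at most $2w^k/M=o(m/(rM))$. Therefore $\E\exp(Y/r)\le\exp\big((1+o(1))m/(rM)\big)$.

The total running time $T_e$ of the clock of $e$ is a sum of $N$ independent copies of $Y$. By Markov's inequality,
\[
\P(T_e>p_0)\le\exp\left((1+o(1))\frac{Nm}{rM}-\frac{p_0}{r}\right)
\le\exp\left(-(\varepsilon-o(1))\frac{p_0}{r}\right)=n^{-(\varepsilon-o(1))\omega}.
\]
A union bound over the $M\le n^k$ tuples completes the proof.
\end{proof}

We can now prove \eqref{goal}. Let $H'$ consist of the tuples whose Poisson process has a point in $[0,p_0]$. This is a binomial random hypergraph with edge probability $1-\exp(-p_0)\le p_0$. Since $k\ge3$, the probability that some process has two points in $[0,p_0]$ is at most $Mp_0^2=o(1)$. So by Lemma \ref{time}, whp every tuple that rings during the algorithm lies in $H'$ and rings only once. On this event the successful rounds output edge-disjoint cycles of $H'$. Lemma \ref{success} and linearity of expectation now give
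\[
\E\,\nu(H^k_{n,p_0})\ge\E\,\nu(H')\ge(1-o(1))N=(1-\varepsilon-o(1))Mp_0/m.
\]
As $\varepsilon$ was arbitrary and $p_0$ does not depend on it, \eqref{goal} follows.

Finally, generate $H=H^k_{n,p}$ by giving the tuples independent uniform labels in $[0,1]$ and keeping those with label at most $p$. The label intervals $((i-1)p_0,ip_0]$ for $1\le i\le\lfloor p/p_0\rfloor$ define edge-disjoint subhypergraphs of $H$, each distributed as $H^k_{n,p_0}$. Since $p/p_0\to\infty$, we get $\E\,\nu(H)\ge(1-o(1))Mp/m$ from \eqref{goal}. Thus the nonnegative random variable $|E(H)|-m\nu(H)$ has expectation $o(Mp)$, and by Markov's inequality it is $o(Mp)$ whp. Also $|E(H)|=(1+o(1))Mp$ whp, by Chebyshev's inequality. Hence $\nu(H)=(1+o(1))Mp/m$ whp, which proves Theorem \ref{main}. \qed

\subsection{The spread theorem}\label{spreadproof}

Nothing in this subsection is new, and a reader willing to quote \cite{FKNP} may skip it. The iteration goes back to Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, and the choice of a smallest fragment is due to Park and Pham \cite{PP}.

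\begin{proof}[Proof of Theorem \ref{spread}]
Put $d=\lfloor\log_2\ell\rfloor+1$, $\rho=q/d$ and $L=\rho\kappa$, so that $L\to\infty$. Call a measure $\mu$ on subsets of $X$ \emph{spread} if $\mu\{B:B\supseteq S\}\le\kappa^{-|S|}$ for all $S$.

Let $\mu$ be spread, with support $\mathcal B$ consisting of sets of size at most $2h$, and let $W=X_\rho$. For $B\in\mathcal B$, let $T(B)$ be a smallest set of the form $B'\setminus W$ with $B'\in\mathcal B$ and $B'\subseteq B\cup W$. Discard the sets $B$ with $|T(B)|>h$, and move the mass of every other $B$ to $T(B)$. Since $T(B)\subseteq B$, the new measure is spread. Each set in its support, together with $W$, contains a member of $\mathcal B$.

To bound the discarded mass, fix a member $B_Z\subseteq Z$ of $\mathcal B$ for each set $Z$ that contains one. If $T=T(B)$ and $Z=W\cup T$, then $B_Z\setminus W\subseteq T$, so minimality forces $T\subseteq B_Z$. Also $\P(W=Z\setminus T)\le\rho^{-|T|}\P(W=Z)$. Hence for $h<t\le 2h$,
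\[
\E\,\mu\{B:|T(B)|=t\}\le\sum_Z\sum_{\substack{T\subseteq B_Z\\ |T|=t}}\P(W=Z\setminus T)\,\kappa^{-t}\le 2^{2h}L^{-t}\le(4/L)^t.
\]

Starting from the law of $F$, apply this operation with $h=\ell/2,\ell/4,\dots,\ell/2^d$ and independent copies $W_1,\dots,W_d$ of $X_\rho$. The expected total mass discarded is at most $\sum_{t\ge1}(4/L)^t=o(1)$, so whp the final measure is nonzero. As $\ell/2^d<1$, its support is then $\{\emptyset\}$, and so $W_1\cup\dots\cup W_d$ contains a possible value of $F$. Since $d\rho=q$, this union can be coupled to lie inside $X_q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{DF} A. Dudek and A. Frieze, Loose Hamilton cycles in random uniform hypergraphs, \emph{Electron. J. Combin.} 18(1) (2011), P48.

\bibitem{DFLS} A. Dudek, A. Frieze, P.-S. Loh and S. Speiss, Optimal divisibility conditions for loose Hamilton cycles in random hypergraphs, \emph{Electron. J. Combin.} 19(4) (2012), P44.

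\bibitem{FLMN} A. Ferber, K. Luh, D. Montealegre and O. Nguyen, Packing loose Hamilton cycles, \emph{Combin. Probab. Comput.} 26 (2017); arXiv:1608.01278.

\bibitem{FS} A. Ferber and W. Samotij, Packing trees of unbounded degrees in random graphs, \emph{J. Lond. Math. Soc.} 99 (2019); arXiv:1607.07342.

\bibitem{FV} A. Ferber and V. Vu, Packing perfect matchings in random hypergraphs, \emph{Random Structures Algorithms} 52 (2018); arXiv:1606.09492.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{F} A. Frieze, Loose Hamilton cycles in random 3-uniform hypergraphs, \emph{Electron. J. Combin.} 17 (2010), N28.

\bibitem{FK} A. Frieze and M. Krivelevich, Packing Hamilton cycles in random and pseudo-random hypergraphs, \emph{Random Structures Algorithms} 41 (2012), 1--22.

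\bibitem{JKV} A. Johansson, J. Kahn and V. Vu, Factors in random graphs, \emph{Random Structures Algorithms} 33 (2008), 1--28.

\bibitem{KKO} F. Knox, D. K\"uhn and D. Osthus, Edge-disjoint Hamilton cycles in random graphs, \emph{Random Structures Algorithms} 46 (2015), 397--445.

\bibitem{KS} M. Krivelevich and W. Samotij, Optimal packings of Hamilton cycles in sparse random graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 964--982.

\bibitem{LL} J. Le\'on and X. Liu, Hitting time for loose Hamilton cycles in the random hypergraph process, arXiv:2610.29894 (2026).

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

\bibitem{PT} S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements, \emph{J. Eur. Math. Soc.} 17 (2015), 2545--2593.

\end{thebibliography}
\end{document}
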